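\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cZ{\mathcal Z}
\newcommand\rB{\mathrm B}
\newcommand\rH{\mathrm H}
\newcommand\one{\mathbf 1}
\newcommand\Sq{\mathrm{Sq}}
\newcommand\Vect{\mathbf{Vec}}
\newcommand\SVec{\mathbf{SVec}}
\newcommand\Rep{\mathbf{Rep}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}

\title[Topological orders with one nontrivial particle]{A short classification of (3+1)D topological orders with one nontrivial particle}
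\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd showed that there are three (3+1)D topological orders with a single nontrivial particle: one where the particle is a boson and two where it is a fermion. I give one short proof that handles both statistics. The third Reidemeister move produces an invertible string in every component, and a classical identity for Whitehead products then leaves room for only two components. No spectral sequences, higher Morita categories, or de-equivariantization are needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main result}

The strings in a \emph{(3+1)D topological order} with one local vacuum are the objects of a nondegenerate braided fusion $2$-category $\cB$. Its particles are the objects of the symmetric fusion category $\Omega\cB=\End(\one)$. Suppose that there is just one simple particle $e$ besides the trivial particle $1$. Then $e\otimes e\cong 1$, and the self-braiding of $e$ is $(-1)^\epsilon$ for some $\epsilon\in\bZ_2$. Thus $\Omega\cB$ is $\Rep(\bZ_2)$ if $\epsilon=0$ and $\SVec$ if $\epsilon=1$. This paper gives a new proof of the following theorem of Johnson-Freyd \cite{JF20}.

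\begin{mainthm}
Up to braided monoidal equivalence, there is exactly one nondegenerate braided fusion $2$-category $\cB$ with $\Omega\cB\cong\Rep(\bZ_2)$, and there are exactly two with $\Omega\cB\cong\SVec$.
\end{mainthm}

I will keep the names $\cR$, $\cS$, and $\cT$ from \cite{JF20}. Section~\ref{sec.examples} constructs these three and checks that they are nondegenerate and distinct. Section~\ref{sec.proof} shows that there are no others, in three steps:
\begin{itemize}
\item Some string links nontrivially with $e$. This alone forces every component of $\cB$ to contain an invertible string.
\item An invertible string that links trivially with $e$ and with all invertible strings lifts to the M\"uger centre, and so is trivial.
\item One identity, equation \eqref{eqn.key}, then shows that $\cB$ has two components and is described by a class in a cohomology group of order $8$.
\end{itemize}

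\begin{remark}
The bosonic statement is not proved directly in \cite{JF20}. It is deduced from the general classification of Lan, Kong, and Wen \cite{LKW18}, which was completed in \cite{JF22} using the Morita theory of higher fusion categories. For the fermionic statement, \cite{JF20} offers three proofs. The most direct one uses a spectral sequence for twisted supercohomology, and it separates $\cS$ from $\cT$ by studying automorphisms of $\cS$ in two Morita $5$-categories. Johnson-Freyd and Reutter \cite{JFR24} later separated $\cS$ from $\cT$ by a Klein bottle invariant. D\'ecoppet and Yu \cite{DY25} recover the classification for arbitrary particle content from de-equivariantization, crossed braided fusion $2$-categories, and twisted supercohomology. The proof below uses none of these results.
\end{remark}

\begin{remark}
Several ideas are borrowed, although I prove the statements in which they appear. The cohomology calculation in \S\ref{subsec.construction} and the plan of \S\ref{subsec.count} come from the first proof in \cite{JF20}. So does the use of an Ising category in \S\ref{subsec.distinct}; its formulation by braided functors follows \cite{DN21,JFR24}. The tube argument in \S\ref{subsec.tubes} is due to Johnson-Freyd and Yu \cite{JFY21}. The cocycle in Lemma~\ref{lemma.lift} appears, in the case without particles, in \cite[\S2.1]{DN21}.

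The main new ingredient is Proposition~\ref{prop.invertible}, which brings the boson within reach of the same argument as the fermion. Its three-strand calculation was suggested by the constraints on three-loop braiding found by Wang and Levin \cite{WL14}. The other simplifications are to replace the spectral sequence by the Barcus--Barratt formula, and to avoid computing any automorphism group.
\end{remark}

\subsection{Fusion 2-categories}\label{subsec.f2c}

A \emph{fusion $2$-category} is a finite semisimple $\bC$-linear monoidal $2$-category with duals and with simple unit $\one$. I write $1_X$ for the identity $1$-morphism of $X$, and I compose $1$-morphisms from right to left by juxtaposition. I will use the following foundational facts \cite{DR18,GJF19,Dec22}.
\begin{itemize}
\item[(F1)] Every object $X$ is a finite sum of simple objects, which correspond to the simple summands of $1_X$. Every $1$-morphism $f$ has a right adjoint $f^R$. If $f:X\to Y$ is nonzero and $X,Y$ are simple, then $1_X$ is a summand of $f^Rf$ and $1_Y$ is a summand of $ff^R$.
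\item[(F2)] The \emph{component} of a simple object $X$ consists of the sums of simple objects that receive a nonzero $1$-morphism from $X$. The $2$-category is the direct sum of its components. The $2$-functor $\hom(X,-)$ identifies the component of $X$ with the finite semisimple $\End(X)$-module categories.
\item[(F3)] The component of $X$ is the Karoubi completion of the full sub-$2$-category on $X$. In particular, to give a modification on that component is to give its value at $X$, subject to naturality with respect to $\End(X)$.
\end{itemize}

From now on, $\cB$ is a braided fusion $2$-category, possibly degenerate, with $\Omega\cB\cong\Rep(\bZ_2)$ or $\SVec$. Either way $\Omega\cB$ is monoidally $\Vect[\bZ_2]$, whose indecomposable modules are the regular one and one of rank $1$. So the identity component has two simple objects, $\one$ and the \emph{Cheshire string} $c$, and $\hom(\one,c)$ has a single simple object.

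Picture the braiding $\beta_{X,Y}:X\otimes Y\to Y\otimes X$ with $X$ passing over $Y$. I suppress associators and hexagonators. One axiom will be used repeatedly.
\begin{itemize}
\item[(R3)] Take three strands at different heights. Their third Reidemeister move can be performed by sliding the top strand over the crossing of the other two, or by sliding the bottom strand under the crossing of the other two. These two $2$-isomorphisms are equal.
\end{itemize}
Here a ``slide'' is a naturality $2$-isomorphism of the braiding, and so it is natural in the $1$-morphism being passed. For positive crossings, (R3) is the axiom $S^+=S^-$ of \cite{BN96}. The other cases follow by taking mates, or from the coherence theorem of \cite{Gur11}.

\subsection{(3+1)D topological orders}

An object of the \emph{M\"uger centre} $\cZ_{(2)}(\cB)$ is an object $X\in\cB$ with an invertible modification $v_Y:\beta_{X,Y}\Rightarrow\beta_{Y,X}^{-1}$ such that
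\begin{equation}\label{eqn.mult}
v_{Y\otimes Z}=v_Y*v_Z,
\end{equation}
where the right-hand side changes the two crossings one at a time. The $1$-morphisms are those $1$-morphisms of $\cB$ that commute with $v$, and the $2$-morphisms are those of $\cB$ \cite[\S5.1]{Cra98}.

\begin{definition}
$\cB$ is \emph{nondegenerate} if $\cZ_{(2)}(\cB)\cong 2\Vect$. In other words, every object of $\cZ_{(2)}(\cB)$ is a sum of copies of $\one$, and every endomorphism of $\one$ in $\cZ_{(2)}(\cB)$ is a sum of copies of $1$.
\end{definition}

Moving $e$ over or under a simple object $X$ gives two isomorphisms $e\otimes 1_X\cong 1_X\otimes e$. Since $e\otimes e\cong1$, they differ by a sign $(-1)^{\chi(X)}$. By naturality $\chi$ is constant on components, and it is additive under $\otimes$. Call $X$ \emph{magnetic} if $\chi(X)=1$ and \emph{neutral} if $\chi(X)=0$.

\subsection{Braided 2-groups}\label{subsec.2groups}

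A \emph{braided $2$-group} is a braided monoidal $2$-category in which all objects and morphisms are invertible. An example is the invertible part $\cB^\times$ of $\cB$. Like \cite{JF20}, I use the standard equivalence $\cG\mapsto\rB^2\cG$ between braided $2$-groups and pointed simply connected homotopy $4$-types; see \cite{Gur11,Ste26} for the comparison of braidings with $E_2$-structures.

The space $\rB^2\cB^\times$ has $\pi_2$ the group of invertible strings, $\pi_3=\{1,e\}$, and $\pi_4=\bC^\times$. Composition with the Hopf map $\eta$ is the self-braiding, and the Whitehead product is the full braiding. So, for invertible strings $x$ and $y$,
$$x\circ\eta=\beta_{x,x}=e^{q(x)},\quad [x,y]=\beta_{y,x}\beta_{x,y}=e^{b(x,y)},\quad e\circ\eta=(-1)^\epsilon,\quad [e,x]=(-1)^{\chi(x)},$$
where the first two formulas define $q(x),b(x,y)\in\bZ_2$. As for any braiding, $b$ is biadditive and
\begin{equation}\label{eqn.quad}
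q(x\otimes y)=q(x)+q(y)+b(x,y),\qquad b(x,x)=2q(x)=0.
\end{equation}

The Barcus--Barratt formula \cite{BB58} (see also \cite[Chapter~11]{Bau96}) says that, for elements $x,y$ of $\pi_2$ of any space,
$$[x\circ\eta,y]=[x,y]\circ\eta\pm[[x,y],x]\quad\text{in }\pi_4.$$
In $\rB^2\cB^\times$ this reads
\begin{equation}\label{eqn.key}
q(x)\chi(y)=b(x,y)\bigl(\epsilon+\chi(x)\bigr).
\end{equation}
Taking $x=y$ gives
\begin{equation}\label{eqn.bosonic}
q(m)=0\quad\text{for every invertible magnetic string }m.
\end{equation}

Finally, suppose that $\rB^2\cG$ has finite $\pi_2$ and $\pi_3$, and $\pi_4=\bC^\times$. The \emph{linearization} of $\cG$ is formed by replacing each $\bC^\times$-torsor of $2$-morphisms by the corresponding line, adding direct sums, and Karoubi completing; compare \cite[\S2.1]{DR18}. It is a braided fusion $2$-category whose components are indexed by $\pi_2$ and whose simple particles are indexed by $\pi_3$. If $\cG\subset\cB^\times$ is a full sub-$2$-group with exactly one isomorphism class of objects in each component of $\cB$, then (F2) and (F3) show that $\cB$ is the linearization of $\cG$, because $\End(x)\cong\Omega\cB$ for invertible $x$.

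\section{The three examples}\label{sec.examples}

Call $\cB$ \emph{basic} if it has exactly two components and contains an invertible magnetic string $m$ with $m\otimes m\cong\one$. This section shows that there are exactly three basic $2$-categories, and that all three are nondegenerate.

\subsection{Construction of $\cR$, $\cS$, and $\cT$}\label{subsec.construction}

Let $M$ and $E$ be the fundamental mod-$2$ classes on $K=K(\bZ_2,2)\times K(\bZ_2,3)$. The fifth integral homology of each factor is $\bZ_2$ \cite{EM54}, so the K\"unneth formula gives $\rH^5(K;\bC^\times)\cong\bZ_2^3$. A basis is
$$(-1)^{\Sq^2E},\qquad(-1)^{EM},\qquad(-1)^{M\Sq^1M}=(-1)^{\Sq^2\Sq^1M}.$$
Indeed, $(-1)^z$ is nontrivial whenever $\Sq^1z\neq0$, and this holds for all four exponents. For $\epsilon,\kappa\in\bZ_2$, let $\cG_{\epsilon,\kappa}$ be the braided $2$-group whose double delooping has $3$-type $K$, has $\pi_4=\bC^\times$, and has Postnikov class
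$$\alpha_{\epsilon,\kappa}=(-1)^{\epsilon\,\Sq^2E+EM+\kappa\,M\Sq^1M}.$$
The coefficient of $\Sq^2E$ records $e\circ\eta$, and the coefficient of $EM$ records $[e,m]$. Define $\cR$, $\cS$, and $\cT$ to be the linearizations of $\cG_{0,0}$, $\cG_{1,0}$, and $\cG_{1,1}$. All three are basic, with $\Omega\cR\cong\Rep(\bZ_2)$ and $\Omega\cS\cong\Omega\cT\cong\SVec$.

\begin{proposition}\label{prop.basic}
Every basic $\cB$ is equivalent to $\cR$, $\cS$, or $\cT$.
\end{proposition}
\begin{proof}
$\cB$ is the linearization of the full sub-$2$-group $\cG$ on $\{\one,m\}$. The first Postnikov class of $\rB^2\cG$ is $q(m)\in\bZ_2\cong\rH^4(K(\bZ_2,2);\bZ_2)$, which vanishes by \eqref{eqn.bosonic}. So the $3$-type is $K$. Since $m$ is magnetic, $\cG\cong\cG_{\epsilon,\kappa}$ for some $\kappa$. The automorphism $E\mapsto E+\Sq^1M$ of $K$ acts by
\begin{equation}\label{eqn.shift}
\alpha_{\epsilon,\kappa}\mapsto\alpha_{\epsilon,\,\kappa+\epsilon+1},
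\end{equation}
and so $\cG_{0,1}\cong\cG_{0,0}$.
\end{proof}

\subsection{The examples are nondegenerate}

\begin{proposition}\label{prop.nondeg}
Every basic $\cB$ is nondegenerate.
\end{proposition}
\begin{proof}
Let $(X,v)\in\cZ_{(2)}(\cB)$. Naturality of $v_\one$ with respect to $e$ says that all summands of $X$ are neutral, so $X$ lies in the identity component. For a simple $f:\one\to X$, let $\lambda_Y(f)$ be the composite
$$1_Y\otimes f\cong\beta_{X,Y}(f\otimes1_Y)\xrightarrow{\ v_Y\ }\beta_{Y,X}^{-1}(f\otimes1_Y)\cong1_Y\otimes f.$$
By definition, $f$ is a $1$-morphism of $\cZ_{(2)}(\cB)$ when every $\lambda_Y(f)$ is the identity. By (F3) it suffices to test $Y=\one$ and $Y=m$, where $\lambda_Y(f)$ is a scalar. Equation \eqref{eqn.mult} gives $\lambda_\one(f)=1$ and $\lambda_m(f)=\pm1$. Since $m$ is magnetic, $\lambda_m(fe)=-\lambda_m(f)$.

Hence $\hom(\one,X)$ is the free $\Omega\cB$-module on those simple objects $f_1,\dots,f_n$ that have $\lambda_m=1$. By (F2) they define an equivalence $\one^{\oplus n}\to X$, and it commutes with $v$. Taking $X=\one$ with its trivial $v$ also shows that $e$ is not a $1$-morphism of $\cZ_{(2)}(\cB)$.
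\end{proof}

\subsection{The two fermionic examples are distinct}\label{subsec.distinct}

Call a string $m$ \emph{nonanomalous} if some braided monoidal $2$-functor $\bZ_2\to\cB$ sends the generator to $m$.

I will use a construction of Davydov and Nikshych \cite[\S4]{DN21}. The finite semisimple braided module categories over $\SVec$ form a braided monoidal $2$-category $\cM$ with $\Omega\cM\cong\SVec$. A module braiding on an indecomposable module is just a sign, namely its value on $e$, and this sign is $(-1)^\chi$. The $1$-morphisms are the module functors that preserve the sign. If $\cC=\SVec\oplus\cC_1$ is a faithfully $\bZ_2$-graded braided fusion category, then the full braiding of $\cC$ makes $\cC_1$ an object of $\cM$, and the tensor product of $\cC$ provides a braided monoidal $2$-functor $\bZ_2\to\cM$ sending the generator to $\cC_1$ \cite[Theorem~8.18]{DN21}.

\begin{proposition}\label{prop.distinct}
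$\cS\not\cong\cT$.
\end{proposition}
\begin{proof}
Suppose that the string $m\in\cG_{1,1}\subset\cT$ were nonanomalous. Then $\alpha_{1,1}$ would vanish along a section of $K\to K(\bZ_2,2)$. The only sections are $E=0$ and $E=\Sq^1M$. By \eqref{eqn.shift}, both pull $\alpha_{1,1}$ back to $(-1)^{M\Sq^1M}\neq1$. So $\cT$ has an anomalous simple magnetic string.

On the other hand, $\cM$ has two components and exactly two simple magnetic objects, which are module categories of ranks $2$ and $1$. Both are nonanomalous. They are the pieces $\cC_1$ of the toric code and of an Ising category \cite{Kit06}, each graded by the full braiding with its fermion. In particular they are invertible, and hence so is their product, which must be $c$. Thus $\cM$ is a basic braided fusion $2$-category, and $\cM\not\cong\cT$. Proposition~\ref{prop.basic} gives $\cM\cong\cS$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.proof}

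It remains to show that a nondegenerate $\cB$ is basic. Nondegeneracy will not be used until the end of \S\ref{subsec.count}.

\subsection{Tubes}\label{subsec.tubes}

Call a simple object $X$ \emph{screened} if $e\otimes1_X\cong1_X$. Taking mates identifies $\End(X)$ with $\End(X^*)$, and shows that $X^*$ is simple and is screened exactly when $X$ is.

Let $i_Y:\one\to Y\otimes Y^*$ be the coevaluation of an object $Y$. For $g:X\otimes Y\to X'\otimes Y$, set
$$\tr_Y(g)=(1_{X'}\otimes i_Y^R)(g\otimes1_{Y^*})(1_X\otimes i_Y),\qquad L_Y=i_Y^Ri_Y\in\Omega\cB.$$
The particle $L_Y$ is a thin tube made out of $Y$. For $f:X\to X'$, duality and adjunction give
\begin{equation}\label{eqn.trace}
\hom(f\otimes1_Y,g)\cong\hom(f,\tr_Yg),\qquad\tr_Y(f\otimes1_Y)\cong f\otimes L_Y.
\end{equation}
Take $g=1_Y$ and $f=1$ or $e$. This shows that the multiplicity of $1$ in $L_Y$ counts the simple summands of $Y$, and the multiplicity of $e$ counts the screened ones. Moreover $1_X\otimes L_Y\cong L_Y\otimes1_X$, so
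\begin{equation}\label{eqn.tubes}
L_{X\otimes Y}\cong\tr_X(1_X\otimes L_Y)\cong L_Y\otimes L_X.
\end{equation}

\begin{lemma}\label{lemma.unscreened}
An unscreened simple object is invertible. If $\epsilon=1$, then no simple object is screened.
\end{lemma}
\begin{proof}
If $X$ is unscreened, then $L_X\cong L_{X^*}\cong1$, and $X\otimes X^*$ is simple by \eqref{eqn.tubes}. The category $\hom(\one,X\otimes X^*)\cong\End(X)$ contains the two distinct simple objects $1_X$ and $e\otimes1_X$. So $X\otimes X^*$ is in the identity component and is not $c$. Hence it is $\one$.

Now put $a=e\otimes1_X$. Interchange gives isomorphisms $af\cong fa$, natural in $f\in\End(X)$. The one for $f=1_X$ is the identity, and the one for $f=a$ is $(-1)^\epsilon$. If $\phi:a\cong1_X$, then naturality gives $a\phi=(-1)^\epsilon\phi a$. But $a\phi=\phi a$, since both have the same composite with $\phi$. So $\epsilon=0$.
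\end{proof}

\subsection{Invertible magnetic strings}

\begin{proposition}\label{prop.invertible}
The component of any simple magnetic string $X$ contains an invertible string.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma.unscreened}, I may assume that $X$ is screened. I will show that $\End(X)$ is $\Vect[\bZ_2]$ with trivial associator, and that its rank-one module is the desired string.

Write $\beta=\beta_{X,X}$. For $f\in\End(X)$, write $f_j$ for $f$ acting on the $j$th factor of a tensor power of $X$. By \eqref{eqn.tubes}, each of $X\otimes X$ and $X\otimes X^*$ is a sum of two screened simple objects. Write $1_{X\otimes X}=p\oplus p'$. There are two immediate consequences.
\begin{itemize}
\item[(a)] $\End(X)\cong\hom(\one,X\otimes X^*)$ has at most two simple objects, because neither summand of $X\otimes X^*$ is $\one$.
\item[(b)] If $g:X\to N$ is a simple $1$-morphism to a simple object, then $(g\otimes1_X)p$ and $(g\otimes1_X)p'$ are simple. Indeed, both are nonzero by (F1), and $\End(g\otimes1_X)\cong\hom(g,g\otimes L_X)\cong\hom(g,g\oplus g)$ is two-dimensional.
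\end{itemize}

\smallskip\noindent\emph{Step 1: $\beta$ exchanges the two summands of $X\otimes X$.}
Choose $\phi:e\otimes1_X\cong1_X$. It gives two isomorphisms $\phi_1,\phi_2:e\otimes1_{X\otimes X}\cong1_{X\otimes X}$. The first ends $e$ on the first strand. The second moves $e$ over the first strand and ends it on the second. Let $u=\phi_1\phi_2^{-1}\in\End(1_{X\otimes X})\cong\bC\times\bC$. Since $X$ is simple, the horizontal square of $\phi$ is induced by an isomorphism $e\otimes e\cong1$. So $\phi_1$ and $\phi_2$ have the same horizontal square, and $u^2=1$.

By naturality, conjugation by $\beta$ takes $\phi_1$ to $\phi_2$. It takes the variant of $\phi_2$ in which $e$ moves \emph{under} the first strand to $\phi_1$. That variant is $-\phi_2$, because $X$ is magnetic. So conjugation by $\beta$ takes $u$ to $-u^{-1}=-u$. It is therefore the nontrivial automorphism of $\bC\times\bC$.

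\smallskip\noindent\emph{Step 2: on one summand, $\beta$ is an endomorphism of the first strand.}
Let $\theta=\tr_X(\beta)$. Sliding a strand over $i_X$ gives $\theta\cong(1_X\otimes i_X^R\beta_{X,X^*}^{-1})(i_X\otimes1_X)$. So $\theta$ corresponds to $i_X^R\beta_{X,X^*}^{-1}$ under the equivalence $\End(X)\cong\hom(X^*\otimes X,\one)$. Since $i_X$ is simple, so is $\theta$. By \eqref{eqn.trace} there is a nonzero $2$-morphism $\theta_1\Rightarrow\beta$. By (b), after possibly renaming $p$ and $p'$, it gives an isomorphism
$$\psi:\beta p\cong\theta_1p.$$
Step 1 implies that $\theta\not\cong1_X$. By (a), the simple objects of $\End(X)$ are $1_X$ and $\theta\cong\theta^R$. By (b), $\theta_1\theta_1p\cong\theta_1p'\beta$ is simple, and so, again by (b), $\theta\theta$ is simple. Thus there is an isomorphism $\mu:\theta\theta\cong1_X$. Note that $\theta_1$ and $\theta_2\cong\beta\theta_1\beta^{-1}$ both exchange $p$ with $p'$.

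\smallskip\noindent\emph{Step 3: the associator of $\End(X)$ is trivial.}
The claim is that $\theta\mu=\mu\theta$ as $2$-morphisms $\theta\theta\theta\Rightarrow\theta$. Work on $X\otimes X\otimes X$, with double subscripts indicating pairs of strands, and precompose everything with $r=p_{12}p_{23}$. This $r$ is nonzero, because conjugation by $\theta_3$ exchanges it with its complement $p_{12}p'_{23}$ in $p_{12}$. Applying $\psi$ to five of the six crossings in the third Reidemeister move gives
$$\beta_{23}\beta_{12}\beta_{23}\cong\theta_2\beta_{12}\theta_2,\qquad\beta_{12}\beta_{23}\beta_{12}\cong\theta_1\theta_2\theta_1.$$
These five crossings do act on the summand $p$. For the rightmost two, this is the definition of $r$. For the leftmost two, it follows from $\beta_{12}\beta_{23}p_{12}\cong p_{23}\beta_{12}\beta_{23}$ and $\beta_{23}\beta_{12}p_{23}\cong p_{12}\beta_{23}\beta_{12}$. For the fifth, it holds because $\theta_1$ commutes with $p_{23}$.

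Slides are natural, so $\psi$ turns a slide past $\beta$ into a slide past $\theta\otimes1_X$. Write $n$ for the naturality isomorphisms $\beta\theta_1\cong\theta_2\beta$ and $\beta\theta_2\cong\theta_1\beta$. The top and bottom slides become
\begin{align*}
\theta_2\beta_{12}\theta_2&\xrightarrow{\ n\ }\theta_2\theta_1\beta_{12}\xrightarrow{\ \psi\ }\theta_2\theta_1\theta_1\cong\theta_1\theta_2\theta_1,\\
\theta_2\beta_{12}\theta_2&\xrightarrow{n^{-1}}\beta_{12}\theta_1\theta_2\xrightarrow{\ \psi\ }\theta_1\theta_1\theta_2\cong\theta_1\theta_2\theta_1,
\end{align*}
where the unlabelled maps are interchangers. They are equal by (R3). Both come from isomorphisms between the same simple $1$-morphisms on the summand $p$ of the first two strands. These differ by a scalar, which is $1$ because $r\neq0$. In other words, on $p$, the naturality isomorphism $\beta\theta_1\theta_2\cong\theta_2\theta_1\beta$ is identified by $\psi$ with the interchanger $\theta_1\theta_1\theta_2\cong\theta_2\theta_1\theta_1$.

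Since $\theta_1\theta_2$ preserves $p$, this can be applied twice. Naturality isomorphisms respect composition and interchangers, so on $p$ the naturality isomorphism
$$\beta(\theta\theta)_1(\theta\theta)_2\cong(\theta\theta)_2(\theta\theta)_1\beta$$
is identified by $\psi$ with the interchanger $(\theta\theta\theta)_1(\theta\theta)_2\cong(\theta\theta)_2(\theta\theta\theta)_1$. It must commute with applying $\mu$ to both copies of $\theta\theta$. This says that $(\theta\mu)\otimes\mu=(\mu\theta)\otimes\mu$ on $p$, and so $\theta\mu=\mu\theta$.

\smallskip\noindent\emph{Step 4: the invertible string.}
Now $\End(X)\cong\Vect[\bZ_2]$ has a module of rank one. By (F2) there is a simple $N$ such that $\hom(X,N)$ has a single simple object $g$. Then $g\theta\cong g$, and so $(g\otimes1_X)p\cong(g\otimes1_X)p'\theta_1$. By (b), it follows that $g\otimes1_X$ lands in one simple summand of $N\otimes X$. But $1_N$ is a summand of $gg^R$, so $g\otimes1_X$ meets every summand. Hence $N\otimes X$ is simple. By \eqref{eqn.tubes}, $N$ is unscreened, and by Lemma~\ref{lemma.unscreened} it is invertible.
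\end{proof}

\subsection{Counting components}\label{subsec.count}

\begin{lemma}\label{lemma.lift}
Suppose that every component of $\cB$ contains an invertible string. Let $x$ be an invertible neutral string with $b(x,y)=0$ for all invertible $y$. Then $x$ lifts to $\cZ_{(2)}(\cB)$.
\end{lemma}
\begin{proof}
The components form a finite abelian group $A$, a quotient of the group of invertible strings. Choose an invertible $y$ in each component. Since $b(x,y)=0$, there is an isomorphism $v_y:\beta_{x,y}\cong\beta_{y,x}^{-1}$. The only nontrivial simple object of $\End(y)$ is $e\otimes1_y$, and $v_y$ is natural with respect to it because $x$ is neutral. By (F3), the $v_y$ extend to an invertible modification $v$ on all of $\cB$.

By (F3) in each variable, there are scalars $\nu:A\times A\to\bC^\times$ with $v_{Y\otimes Z}=\nu(Y,Z)\,v_Y*v_Z$ for all simple $Y,Z$. The operation $*$ is associative, so $\nu$ is a $2$-cocycle.

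I claim that $\nu$ is symmetric. Consider the slide of $x$ past the crossing $\beta_{y,z}$. Naturality of $v$ says that $v_{y\otimes z}$ and $v_{z\otimes y}$ carry the slide over this crossing to the slide under it. It suffices to show that $v_y*v_z$ and $v_z*v_y$ do so too. Start with heights $x>y>z$. By (R3), the move is also the slide of $z$ under the crossing of $x$ and $y$. That slide is natural in the crossing, so $v_y$ carries it to the move with heights $y>x>z$. By (R3), this is the slide of $y$ over the crossing of $x$ and $z$, so $v_z$ carries it to the move with heights $y>z>x$. By (R3) once more, this is the slide of $x$ under $\beta_{y,z}$, proving the claim.

Symmetric cocycles modulo coboundaries form $\mathrm{Ext}(A,\bC^\times)=0$. So $v$ can be rescaled on each component to satisfy \eqref{eqn.mult}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\cB$ be nondegenerate. It has a magnetic string, since otherwise $e$ would be a $1$-morphism of $\cZ_{(2)}(\cB)$. By Proposition~\ref{prop.invertible}, every magnetic component contains an invertible string. Fix one such string $m$. Tensoring with $m$ exchanges the magnetic and neutral components, so every component contains an invertible string.

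Let $x$ be invertible and neutral. If $y$ is invertible and magnetic, then $q(y)=q(x\otimes y)=0$ by \eqref{eqn.bosonic}, and so $b(x,y)=q(x)$ by \eqref{eqn.quad}. The invertible magnetic strings generate all invertible strings, so
$$b(x,y)=q(x)\chi(y)\quad\text{for all invertible }y.$$
Thus $q$ is a homomorphism from the group of invertible neutral strings to $\bZ_2$. Any $x$ in its kernel lifts to $\cZ_{(2)}(\cB)$ by Lemma~\ref{lemma.lift}, and so is $\one$. Hence this homomorphism is injective.

If $\epsilon=0$, then \eqref{eqn.key} with $y=m$ gives $q(x)=0$, so $\one$ is the only invertible neutral string. If $\epsilon=1$, then $c$ is invertible by Lemma~\ref{lemma.unscreened}, so the invertible neutral strings are $\one$ and $c$. In both cases the identity component is the only neutral component, and $\cB$ has exactly two components. Finally, $m\otimes m$ is neutral and $q(m\otimes m)=0$ by \eqref{eqn.quad}, so $m\otimes m\cong\one$.

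Therefore $\cB$ is basic, and by Proposition~\ref{prop.basic} it is $\cR$, $\cS$, or $\cT$. These three are nondegenerate by Proposition~\ref{prop.nondeg}. The first has $\Omega\cR\cong\Rep(\bZ_2)$. The other two have particles $\SVec$, and are inequivalent by Proposition~\ref{prop.distinct}.
\end{proof}

\end{document}
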